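# Exact solitary waves in diatomic Hertz and FPUT chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the diatomic Hertz chain without precompression carries exact solitary waves at an infinite sequence of mass ratios tending to zero, as predicted by Jayaprakash, Starosvetsky and Vakakis in 2011. The mass ratios obey an asymptotic quantization rule. We also prove that the diatomic α- and β-FPUT lattices carry exact solitary waves at every sufficiently large speed, for a number of mass ratios that tends to infinity with the speed. The proofs extend the antiresonance mechanism of mass-in-mass lattices to a nonlinear resonator whose frequency is set by the wave itself.

## 1. Introduction

Consider the chain

$$m_j\ddot x_j=F(x_{j-1}-x_j)-F(x_j-x_{j+1}),\qquad m_{2i}=1,\quad m_{2i+1}=\mu. \tag{1}$$

The law $F(r)=r_+^{3/2}$ describes elastic spheres in contact. The laws $r+r^2$ and $r+r^3$ give the α- and β-FPUT lattices (replace $x$ by $-x$ for the usual sign convention). For $\mu\ne1$, a pulse normally leaves oscillations behind it. The problem is whether this radiation vanishes exactly at special mass ratios.

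### Previous results

For the Hertz chain, Jayaprakash, Starosvetsky and Vakakis [11] predicted infinitely many such ratios, using numerics and formal slow–fast asymptotics. Betti and Pelinovsky [2] constructed periodic waves and noted that this prediction had no rigorous treatment. See also the review [3].

For Toda and FPUT chains, analogous predictions were made by Vainchtein, Starosvetsky, Wright and Perline [17], Lustri and Porter [15], and Lustri [14]. Faver and Hupkes [8] computed branches of FPUT solitary waves numerically. The rigorous results of Faver–Wright [9], Hoffman–Wright [10], Faver–Hupkes [7] and Deng–Sun [4] give *generalized* solitary waves, with a periodic tail that is not shown to vanish. To my knowledge, no exact solitary wave has been proved to exist in these chains for any $\mu\neq1$.

Exact waves are known for the mass-in-mass lattice, by Kevrekidis, Stefanov and Xu [12] and Faver, Goodman and Wright [6]. We use the strategy of [6]: solve for the resonator starting from rest, cancel its outgoing oscillation by one scalar condition, and perturb a monatomic wave. In [6] the resonator is linear and the condition is algebraic. Here the condition depends on the unknown wave, and the main task is to prove that it changes sign.

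### Results

Throughout,

$$p\in\{\tfrac32,2,3\},\qquad k=\frac2{p-1}\in\{4,2,1\},\qquad f_{3/2}(r)=r_+^{3/2},\quad f_2(r)=r^2,\quad f_3(r)=r^3 .$$

Note that $kp=k+2$. Write

$$u^\pm(t)=u(t\pm\tfrac12),\qquad \delta u=u^+-u^-,\qquad Au=\tfrac12(u^++u^-),\qquad Iu(t)=\int_{-\infty}^tu .$$

Given a speed $c>0$, define $\alpha>0$ by $c^2=2\alpha^{p-1}$, and put

$$f(r)=\alpha^{-p}\big(F(\alpha r)-F(0)\big).$$

Set $x_j(t)=\alpha U(\frac{ct-j}2)$ for even $j$ and $x_j(t)=\alpha W(\frac{ct-j}2)$ for odd $j$. In terms of the strains $a=U^+-W$ and $b=W-U^-$, equation (1) becomes

$$U''=2[f(b^+)-f(a^-)], \tag{2}$$
$$\mu W''=2[f(a)-f(b)]. \tag{3}$$

A *solitary wave* is a $C^2$ solution with $(a,b)\not\equiv0$ and $a,b,U',W'=O(e^{-|t|})$.

We use one result on lattices [16, Theorem 1]. For $p>1$, the equation $\sigma''=\delta^2(\sigma^p)$ has a positive even solution $\sigma\in H^\infty(\mathbb R)$ that is nonincreasing on $(0,\infty)$. Fix such a $\sigma$, and define

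$$\Phi=\int_{-\infty}^0\sigma^{1/k}\,dt,\qquad 
\mathcal I_n=\Big\{\frac{4p\,\Phi^2}{(n\pi-\theta+x)^2}:\ |x|\le1\Big\}.$$

The constant $\theta=\theta_p$ is defined in Lemma 4, and $\theta_2=\pi/4$. For large $n$ the intervals $\mathcal I_n$ are disjoint, and they accumulate at $0$.

**Theorem A (Hertz chain).** Let $F(r)=r_+^{3/2}$. For every sufficiently large integer $n$ there is a mass ratio

$$\mu_n=\frac{6\Phi^2}{(n\pi-\theta+o(1))^2}$$

at which (1) has a solitary wave of every speed $c>0$. Its strains satisfy

$$b_n(t)=a_n(-t),\qquad 0<a_n(t)\le C_n\exp\big(-C_n^{-1}(3/2)^{|t|}\big).$$

Moreover, $a_n\to\sigma$ uniformly as $n\to\infty$.

**Theorem B (FPUT and precompressed chains).** Let $F\in C^1(\mathbb R)$, and suppose that $\alpha^{-p}(F(\alpha\,\cdot)-F(0))\to f_p$ in $C^1_{\rm loc}$ as $\alpha\to\infty$. For every sufficiently large $n$ there is $c_n$ such that, for every $c\ge c_n$, (1) has a solitary wave of speed $c$ for some $\mu\in\mathcal I_n$.

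Theorem B covers $F=r+r^2$, $F=r+\beta r^2+r^3$ for any real $\beta$, and $F=(r_0+r)_+^{3/2}$. It does not give infinitely many mass ratios at one fixed speed, and it does not cover the Toda law. We make no claim about uniqueness or stability.

## 2. The monatomic wave

Let $\Lambda(t)=(1-|t|)_+$, so that $I^2\delta^2u=\Lambda*u$ for exponentially decaying $u$. As in English and Pego [5], $\sigma=\Lambda*\sigma^p$. Hence $\sigma(t)\le\sigma(t+1)^p$ for $t\le-1$, and $\sigma$ decays doubly exponentially. Put

$$q=p\sigma^{p-1},\qquad K\psi=\Lambda*(q\psi),\qquad \lambda=\sigma'/\sigma,\qquad \ell=1+|\lambda| .$$

The next lemma uses the Gantmacher–Krein total positivity argument. Compare Albert's use of it for dispersive equations [1].

**Lemma 1.** The equation $K\psi=\psi$ has no nonzero bounded even solution. The function $\lambda$ is strictly decreasing, and $\lambda(t)\to\infty$ as $t\to-\infty$.

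*Proof.* We first recall a form of the Perron–Frobenius theorem. Take a connected open set, with a finite measure of positive density. Suppose a kernel on it is bounded, continuous, symmetric, nonnegative, and positive on the diagonal. Then its top eigenvalue is simple, and the eigenfunction has no zeros.

Indeed, if $\psi$ maximizes the Rayleigh quotient, so does $|\psi|$. The eigenvalue equation shows that the zero set of $|\psi|$ is both open and closed. So every top eigenfunction has a strict sign, and no two are orthogonal.

On $L^2(q\,dt)$, the operator $K$ is compact and self-adjoint. It is nonnegative because $\hat\Lambda\ge0$. Denote its eigenvalues by $\zeta_0\ge\zeta_1\ge\cdots$. We have $K\sigma=p\sigma$ and $K\sigma'=\sigma'$. Therefore $\zeta_0=p$ is simple and $\zeta_1\ge1$. Let $\psi_1$ be an eigenfunction for $\zeta_1$.

The restriction of $K\otimes K$ to antisymmetric functions is an integral operator on $\{x_1<x_2\}$ with kernel $\det[\Lambda(x_i-y_j)]_{i,j=1}^2$. This kernel is nonnegative because $\Lambda$ is log-concave. On the diagonal it equals $1-\Lambda(x_1-x_2)^2>0$. So the top eigenvalue $\zeta_0\zeta_1$ is simple, and

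$$\sigma(x_1)\psi_1(x_2)-\sigma(x_2)\psi_1(x_1)\neq0\qquad (x_1<x_2).$$

Thus $\zeta_1$ is simple and $\psi_1/\sigma$ is strictly monotone. By simplicity $\psi_1$ is even or odd. By monotonicity it is odd, with one sign on $(0,\infty)$. It is therefore not orthogonal to $\sigma'$, so $\zeta_1=1$ and $\psi_1$ is a multiple of $\sigma'$. Finally, $\lambda$ is unbounded because $\sigma$ decays faster than any exponential. ∎

**Lemma 2.** For $t\le0$ and $i\ge 0$,

$$|\ell'|\le C\ell,\qquad \sigma(t+1)^p\le C\ell(t)^2\sigma(t),\qquad |\sigma^{(i)}|\le C_i\ell^i\sigma .$$

*Proof.* Let $u=-\sigma\lambda'=\sigma'^2/\sigma-\sigma''\ge0$. This function is bounded, since positivity of $\sigma$ gives $\sigma'^2\le2\|\sigma''\|_\infty\sigma$. Cauchy–Schwarz and differentiation of $\sigma=\Lambda*\sigma^p$ give

$$\sigma'^2\le\sigma\,\Lambda*(p^2\lambda^2\sigma^p),\qquad \sigma''=\Lambda*\big(q\sigma''+p(p-1)\lambda^2\sigma^p\big).$$

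Hence $u\le Ku$.

Choose $T>2$ with $q\le\frac12$ on $(-\infty,1-T]$. Then choose $C$ with $u\le C\sigma'$ on $[-T,1-T]$. Since $K\sigma'=\sigma'$, the number $M=\sup_{t\le1-T}(u-C\sigma')_+$ satisfies $M\le M/2$. So $|\lambda'|\le C\lambda$ for $t\le-T$, which proves the first bound.

For very negative $t$,

$$\tfrac12\sigma(t+1)^p\le\sigma''(t)=(\lambda^2+\lambda')\sigma\le\lambda^2\sigma .$$

This proves the second bound. The third follows by induction from $\sigma^{(i+2)}=\delta^2(\sigma^p)^{(i)}$, using the second bound and $\ell(t\pm1)\le C\ell(t)$. ∎

In particular, $\ell\le Ce^{C|t|}\le C_\nu\sigma^{-\nu}$ for every $\nu>0$.

Let $\mathcal S^\beta$ be the set of smooth functions $u$ on $\mathbb R$ such that

$$|u^{(i)}|\le C_{i,\nu}\,\sigma^{\beta-\nu}\quad\text{on }t\le0,\text{ for all } i\ge0,\ \nu>0 .$$

Then $\sigma^\beta\in\mathcal S^\beta$, and exponents add under multiplication. If $u\in\mathcal S^\beta$ with $\beta>0$, then

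$$Iu\in\mathcal S^\beta,\qquad u(\cdot+1)\in\mathcal S^{\beta/p},\qquad u(\cdot-1)\in\mathcal S^{p\beta}. \tag{4}$$

## 3. Reduction to a fixed point and an antiresonance condition

For $\gamma\in\{\frac12,1\}$, put $\|u\|_\gamma=\sup_{t\le0}e^{-\gamma t}|u(t)|$. Let $\mathcal U_\gamma$ be the Banach space of continuous functions on $\mathbb R$ with finite norm and

$$U(t)+U(-t)=2U(0).$$

The operator $A$ is bounded on $\mathcal U_\gamma$. The operator $\delta$ maps $\mathcal U_\gamma$ boundedly to the even continuous functions of finite norm, and $I^2\delta$ maps those boundedly back to $\mathcal U_\gamma$.

### The causal solution

Let $U\in\mathcal U_1$, and let $f\in C^1$ satisfy $f(0)=0$ and $|f'(0)|\le\mu/40$. Consider

$$W=I^2\Big(\frac2\mu\big[f(U^+-W)-f(W-U^-)\big]\Big). \tag{5}$$

For small arguments, the integrand has Lipschitz constant at most $\frac18$ in $W$. For either weight, $I^2$ has norm at most $4$. So (5) is a contraction on a half-line $(-\infty,-T]$. This gives a unique solution of (3) that is $O(e^t)$ at $-\infty$. We call it the *causal solution*.

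Suppose it continues up to $t=0$. Extend $W$ to an element of $\mathcal U_1$, and extend $P=\frac12(f(a)+f(b))$ evenly from $t\le0$. We claim that (2)–(3) hold on $\mathbb R$ provided that

$$U+\mu AW-2I^2\delta P=0, \tag{6}$$
$$W(0)=U(0). \tag{7}$$

Indeed, (7) gives $b(t)=a(-t)$. Hence the extended $W$ is $C^2$ and solves (3) on $\mathbb R$, and the formula for $P$ holds on $\mathbb R$. Differentiating (6) twice gives

$$U''=\delta\big(f(a)+f(b)\big)-2A\big(f(a)-f(b)\big)=2[f(b^+)-f(a^-)].$$

Also $a,b,U',W'=O(e^{-|t|})$. Equation (7) is our antiresonance condition.

### An approximate solution

Let $\mathcal LU=U-I^2\delta(q\,\delta U)$.

**Lemma 3.** The operator $\mathcal L$ is invertible on $\mathcal U_\gamma$. If $H\in\mathcal U_1$ and $H^+\in\mathcal S^\beta$ with $0<\beta<1$, then $(\mathcal L^{-1}H)^+\in\mathcal S^\beta$.

*Proof.* By the decay of $q$ and Arzelà–Ascoli, $\mathcal L$ is a compact perturbation of the identity. If $\mathcal LU=0$, then $\delta U$ is even and $K\delta U=\delta U$. Lemma 1 gives $\delta U=0$, and so $U=0$. This proves invertibility.

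Now let $U=H+I^2\delta(q\,\delta U)$. By induction all derivatives of $U$ are bounded, so $\delta U\in\mathcal S^0$. If $\delta U\in\mathcal S^{\beta'}$ with $\beta'\ge0$, then (4) puts $U^+$ and $\delta U$ in the class with exponent $\min\{\beta,(p-1+\beta')/p\}$. Finitely many iterations reach $\beta$. ∎

Define $U_0=2I^2\delta\sigma^p$ and $U_1=-\mathcal L^{-1}A^2U_0$. Then

$$\delta U_0=2\sigma,\qquad U_0^-\in\mathcal S^p,\qquad AU_0=\sigma+U_0^-,\qquad U_1^+\in\mathcal S^{1/p}.$$

If $p\in\{2,3\}$, put $d=1$ and $W_1=P_2=U_2=0$. If $p=\frac32$, put $d=2$ and

$$s_1=\tfrac12\delta U_1,\qquad w_1=-\frac{(AU_0)''}{4q},\qquad W_1=AU_1+w_1,$$
$$P_2=\tfrac38\sigma^{-1/2}(s_1^2+w_1^2),\qquad U_2=\mathcal L^{-1}(2I^2\delta P_2-AW_1).$$

In this case $W_1,P_2\in\mathcal S^{1/2}$ and $U_2^+\in\mathcal S^{1/3}$.

Now set

$$\mu=4p\varepsilon^2,\qquad \bar U=U_0+\mu U_1+\mu^2U_2,\qquad \chi=\varepsilon^2\sigma^{-3/(4d)} .$$

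In all three cases, for $t\le0$,

$$|\partial_t^i(\bar U-U_0)^\pm|\le C_i\,\sigma(\chi+\chi^d),\qquad \chi\le C\varepsilon^2\sigma^{-3/(2k)}. \tag{8}$$

For $U=\bar U+h$, write $s=\frac12\delta U$ and $w=W-AU$, so that $a=s-w$ and $b=s+w$. Define the remainders

$$E_P=P-\sigma^p-q(s-\sigma)-\mu^2P_2,\qquad E_W=W-AU_0-\mu W_1 .$$

Substitution shows that (6) is equivalent to

$$h=\mathcal T(h,\varepsilon):=\mathcal L^{-1}\big(2I^2\delta E_P-\mu AE_W\big). \tag{9}$$

## 4. The inner problem

The oscillation of a light particle is created far out in the front of the wave. There its equation will converge to

$$2pk^2v_{\tau\tau}=f_p(2e^\tau-v)-f_p(v). \tag{10}$$

We show that this parameter-free problem produces a nonzero oscillation. Reduction to such an inner problem is familiar from asymptotics beyond all orders [13].

By contraction near $-\infty$, (10) has a unique solution that is $O(e^{\tau/4})$ there. This solution and its derivative are $O(e^{p\tau})$. Put

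$$z=e^{\tau/k},\qquad v=V(z)=z^k(1+y(z)),\qquad \Delta=\partial_z^2+z^{-1}\partial_z,$$
$$g(y)=\frac{f_p(1+y)-f_p(1-y)}{2p}.$$

Then (10) reads $\Delta V=-z^kg(y)$, or equivalently

$$y''+\frac{2k+1}zy'+\frac{k^2}{z^2}(1+y)+g(y)=0. \tag{11}$$

As $z\to0$, we have $1+y=O(z^2)$ and $y'=O(z)$.

For $p=2$ we have $g(y)=y$, and for $p=3$ we have $g(y)=y+y^3/3$. For $p=\frac32$ and $|y|\le1$, the binomial series gives $y-g(y)=y^3/24+y^5/128+\cdots$. Its coefficients are positive, with sum $1-2\sqrt2/3<\frac1{24}+\frac1{64}$. Therefore

$$0.94\le \frac{g(y)}y\le1,\qquad \Big|y-g(y)-\frac{y^3}{24}\Big|\le\frac{|y|^5}{64}\qquad(p=\tfrac32,\ |y|\le1). \tag{12}$$

Define

$$Z=\sqrt z\,\big(V-(1-\Delta+\Delta^2)z^k\big).$$

**Lemma 4.** The solution exists for all $z>0$ and satisfies $|y|<1$. There are $\rho>0$ and $\theta\in[0,2\pi)$ such that

$$(Z,Z')=\rho\,\big(\sin(z+\theta),\cos(z+\theta)\big)+O(z^{-1/2})\qquad(z\to\infty). \tag{13}$$

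*Proof.* **Bounds.** Let $G(y)=\int_0^yg$, which is even and increasing in $|y|$. By (11),

$$\frac{d}{dz}\Big(\frac{y'^2}2+\frac{k^2(1+y)^2}{2z^2}+G(y)\Big)=-\frac{2k+1}zy'^2-\frac{k^2(1+y)^2}{z^3}.$$

The bracket decreases strictly from its initial value $G(1)$. So the solution is global and $|y|<1$.

On $[-1,1]$ we have $G\asymp y^2$ and $yg(y)\ge1.8\,G(y)$. Put $E=\frac12y'^2+G(y)+\frac3{2z}yy'$. For large $z$ we have $E\asymp y^2+y'^2$ and

$$E'\le-\frac3{2z}\big(y'^2+yg(y)\big)+Cz^{-2}\sqrt E\le-\frac9{4z}E+Cz^{-3}.$$

Hence $E=O(z^{-2})$ and $y=O(1/z)$.

**Asymptotics.** Direct calculation gives

$$Z''+Z=-\frac Z{4z^2}-\sqrt z\,\Delta^3z^k+z^{k+1/2}\big(y-g(y)\big). \tag{14}$$

We have $y=z^{-k-1/2}Z+O(z^{-2})$, $y=O(1/z)$ and $y-g(y)=O(|y|^3)$. So the right side of (14) is $O(z^{-2}|Z|+z^{k-11/2})$. Since $k\le4$, variation of constants and Gronwall's inequality give (13) with some $\rho\ge0$.

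It remains to exclude $\rho=0$. We will use that if $u''+u$ is integrable and $u,u'\to0$ at infinity, then

$$u(z)=\int_z^\infty\sin(\xi-z)\,(u''+u)(\xi)\,d\xi. \tag{15}$$

**The case $p=2$.** Here $V=z^2-4+4J_0(z)$, with $J_0$ the Bessel function. Thus $\rho=4\sqrt{2/\pi}$ and $\theta=\pi/4$.

**The case $p=\frac32$.** Here $Z=\sqrt z\,(V-(z^2-8)^2)$ and $\Delta^3z^4=0$. Integrating $\Delta V\le z^4$ from $0$ gives $V\le z^6/36$. So $-y\ge1-z^2/36>0$ on $(0,4]$. By (12), $\Delta V\ge0.94\,(z^4-z^6/36)$ there. Integrating again,

$$V(4)\ge0.94\cdot\tfrac{256}3>80,\qquad\text{so}\qquad Z(4)>32. \tag{16}$$

Suppose that $\rho=0$. Put

$$y_0=-16z^{-2}+64z^{-4},\qquad S=\frac{z^{9/2}y_0^3}{24}=-\frac{512}3z^{-3/2}(1-4z^{-2})^3,$$

so that $y=y_0+z^{-9/2}Z$. On $[4,\infty)$, the function $S$ decreases from $S(4)=-9$ to $S(\sqrt{20})>-9.3$, and then increases to $0$. Its total variation there is less than $10$.

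Assume that $|Z-S|\le30$ on $[z_1,\infty)$ for some $z_1\ge4$. On this interval $|Z|\le40$, so $|y-y_0|\le20z^{-4}$ and $|y|,|y_0|\le16z^{-2}$. By (12) and (14),

$$|Z''+Z-S|\le10z^{-2}+1280z^{-4}+2^{14}z^{-11/2}.$$

Apply (15), and integrate the term containing $S$ by parts once. This gives

$$|Z-S|\le10+\tfrac52+\tfrac{20}3+\tfrac{64}9<27\qquad\text{on }[z_1,\infty).$$

The assumption holds for large $z_1$, so by continuity it holds for $z_1=4$. Then $Z(4)\le21$, contradicting (16).

**The case $p=3$.** Put $Y=Z+z^{-5/2}=\sqrt z\,(V-z+1/z)$. From $\Delta V\le\frac43z$ we get $V\le\frac4{27}z^3$, and hence $Y(2)<-0.44$. Also

$$Y''+Y=-\frac Y{4z^2}+z^{-5/2}-\frac{(Y-z^{-1/2})^3}{3z^3}.$$

Suppose that $\rho=0$. If $|Y|\le0.4$ on $[z_1,\infty)$ with $z_1\ge2$, then (15) gives

$$|Y|\le\frac{0.4}8+\frac23\,2^{-3/2}+\frac{(0.4+2^{-1/2})^3}{24}<0.35$$

on the same interval. By continuity $|Y(2)|\le0.4$, a contradiction. ∎

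## 5. The motion of the light particle

We write $Q_1\lesssim Q_2$ if, for every $\nu>0$, we have $Q_1\le C_\nu\varepsilon^{-\nu}Q_2$ for small $\varepsilon$. The symbols $O$ and $\asymp$ carry no such loss.

**Proposition 5.** Let $f=f_p$ and $U=\bar U+h$, where $h\in\mathcal U_1$ and $\|h\|_1\le\varepsilon^{k+7/4}$. For small $\varepsilon$, the causal solution exists on $(-\infty,0]$. There is $N_\varepsilon>0$ such that, uniformly in $h$ as $\varepsilon\to0$,

$$W(0)-U(0)=N_\varepsilon\big(\rho\sin(\Phi/\varepsilon+\theta)+o(1)\big), \tag{17}$$
$$\|E_P\|_1+\mu\|E_W\|_1\lesssim\varepsilon^{k+2}. \tag{18}$$

*Proof.*

**Step 1: scales.** By Lemma 1 there is a unique $t_*<0$ with $k\sigma(t_*)^{1/k}=\varepsilon\lambda(t_*)$. Write $\sigma_*=\sigma(t_*)$ and $\lambda_*=\lambda(t_*)$.

As $\varepsilon\to0$, we have $t_*\to-\infty$ and $\lambda_*\to\infty$. In particular $\sigma_*=(\varepsilon\lambda_*/k)^k\ge\varepsilon^k$. The decay of $\sigma$ and Lemma 2 then give

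$$e^{-t_*}\lesssim1,\qquad \lambda_*\lesssim1,\qquad \varepsilon^k\le\sigma_*\lesssim\varepsilon^k,\qquad \chi(t_*)\le C\varepsilon^{1/2}. \tag{19}$$

Put $\tau=\lambda_*(t-t_*)$. Log-concavity gives $\sigma\le\sigma_*e^\tau$. Since $|\ell'|\le C\ell$, we have $\lambda/\lambda_*\to1$, and hence $\sigma/\sigma_*\to e^\tau$, locally uniformly in $\tau$. Lemma 2 and (8) bound all $\tau$-derivatives. Therefore

$$\bar U^+/\sigma_*\to2e^\tau,\qquad \bar U^-/\sigma_*\to0\qquad\text{in }C^\infty_{\rm loc}(\mathbb R_\tau). \tag{20}$$

Define $z(t)=\varepsilon^{-1}I(\sigma^{1/k})(t)$, so that $z(0)=\Phi/\varepsilon$. Since $\lambda'/\lambda^2\to0$, l'Hôpital's rule gives $I(\sigma^{1/k})\sim k\sigma^{1/k}/\lambda$ at $-\infty$. Consequently

$$z\to e^{\tau/k}\ \text{ locally uniformly in }\tau,\qquad \sigma^{1/k}\asymp\varepsilon\ell z\ \text{ on }t\le0. \tag{21}$$

**Step 2: convergence to the inner problem.** The function $v_\varepsilon(\tau)=W/\sigma_*$ solves

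$$2pk^2\partial_\tau^2v_\varepsilon=f_p(U^+/\sigma_*-v_\varepsilon)-f_p(v_\varepsilon-U^-/\sigma_*).$$

Let $B(\tau)=e^{\tau/4}+\varepsilon e^{\tau/\lambda_*}$. By (8) and (19), $|U^\pm|\le C\sigma_*B$ for $\tau\le0$. Writing $I_\tau$ for integration in $\tau$ from $-\infty$, we also have

$$I_\tau^2(B^{p-1})\le C\big(e^{\tau/8}+\lambda_*^2\varepsilon^{1/2}\big)\qquad(\tau\le0). \tag{22}$$

Since $W=O(e^{pt})$, we have $|v_\varepsilon|\le B$ near $-\infty$. As long as this bound holds, monotonicity of $B$ gives

$$|v_\varepsilon|\le CI_\tau^2(B^p)\le CB\,I_\tau^2(B^{p-1}).$$

For a large fixed $T$ and small $\varepsilon$, the right side is at most $B/2$ when $\tau\le-T$. By continuity $|v_\varepsilon|\le B$ on $(-\infty,-T]$. The first two derivatives of $v_\varepsilon$ are uniformly bounded there.

Every subsequential limit solves (10) and is $O(e^{\tau/4})$, so it equals $v$. Continuous dependence on compact intervals now gives

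$$v_\varepsilon\to v\quad\text{in }C^1_{\rm loc}(\mathbb R_\tau),\text{ uniformly in }h. \tag{23}$$

**Step 3: transport of the oscillation to $t=0$.** For $R\ge2$, define $t_R$ by $z(t_R)=R$. By (21), this point corresponds to $\tau\to k\log R$. We work on $[t_R,0]$. In this step constants do not depend on $R$, and $\varepsilon$ is small depending on $R$.

Put

$$\bar s=\tfrac12\delta\bar U,\qquad \bar m=A\bar U,\qquad \omega=\bar s^{1/k}/\varepsilon,\qquad D=\omega^{-2}\partial_t^2 .$$

By (8) and (21), $\chi\le C\varepsilon^{1/2}z^{-3/2}$. Hence $\bar s/\sigma=1+O(\varepsilon^{1/2}z^{-3/2})$ and

$$\omega\asymp\ell z,\qquad |\omega^{(i)}|\le C_i\ell^i\omega,\qquad |D^j\bar m|\le C_j\sigma z^{-2j}. \tag{24}$$

The phase $\phi(t)=R+\int_{t_R}^t\omega$ satisfies $d\phi/dz=(\bar s/\sigma)^{1/k}$. Therefore $\phi=z+O(\varepsilon^{1/2})$.

Define a slow profile $\bar W$, an envelope $N$, and a normalized oscillation $X$ by

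$$\bar W=(1-D+D^2)\bar m,\qquad N=\sigma_*(\sigma_*/\bar s)^{1/(2k)},\qquad W=\bar W+NX .$$

By (21), $\sigma/N\asymp(\ell z/\lambda_*)^{k+1/2}$. Also $|\ell'|\le C\ell\le C(\log z)'$, so $\ell\le\ell(t_*)\le C\ell\log z$. Finally, $N\ge C^{-1}\varepsilon^{k+1/2}$ by (19). These facts give

$$C^{-1}z\le\sigma/N\le Cz^{k+1/2},\qquad \|h\|_1\le C\varepsilon^{5/4}N. \tag{25}$$

Let $C_0=1+\sup_{z\ge2}(|Z|+|Z'|)$, and suppose that $|X|\le C_0$ on an interval $[t_R,t_1]$. There $\tilde y=(W-\bar m)/\bar s$ satisfies

$$|\tilde y|\le C(z^{-2}+N/\sigma)\le\tfrac12$$

if $R$ is large. Since $a=\bar s(1-\tilde y)+h^+$ and $b=\bar s(1+\tilde y)-h^-$, equation (3) becomes

$$DW=-\bar s\,g(\tilde y)+O(\|h\|_1).$$

Now use $g(\tilde y)=\tilde y+O(|\tilde y|^3)$ and $(1+D)\bar W=\bar m+D^3\bar m$. We obtain

$$(1+D)(NX)=O\big(\sigma z^{-6}+N^3\sigma^{-2}+\|h\|_1\big).$$

Because $N$ is a constant multiple of $\omega^{-1/2}$,

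$$(1+D)(NX)=N\,(X_{\phi\phi}+X)+(DN)X,\qquad DN=O(Nz^{-2}).$$

Together with (25) and $k\le4$, this yields

$$X_{\phi\phi}+X=O\big(z^{-3/2}+\varepsilon^{5/4}\big).$$

The $\phi$-interval has length $O(1/\varepsilon)$. Hence

$$X=X(t_R)\cos(\phi-R)+X_\phi(t_R)\sin(\phi-R)+O\big(R^{-1/2}+\varepsilon^{1/4}\big). \tag{26}$$

In the limit (20), with $z=e^{\tau/k}$, the operator $D$ becomes $\Delta$, the derivative $\partial_\phi$ becomes $\partial_z$, and $N/\sigma_*$ becomes $z^{-1/2}$. So (23) gives

$$(X,X_\phi)(t_R)\to(Z,Z')(R).$$

For large $R$ and small $\varepsilon$, (26) therefore improves the assumed bound to $|X|<C_0$. Thus the solution reaches $t=0$, and (26) holds on all of $[t_R,0]$. By (13),

$$\limsup_{\varepsilon\to0}\ \sup_h\big|X(0)-\rho\sin(\Phi/\varepsilon+\theta)\big|\le CR^{-1/2}.$$

The left side does not depend on $R$, so it is zero.

Near $t=0$ the functions $D\bar m$ and $D^2\bar m$ are odd, so $\bar W(0)=\bar m(0)=\bar U(0)$. Therefore

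$$W(0)-U(0)=N(0)X(0)-h(0).$$

By (25), this proves (17) with $N_\varepsilon=N(0)$.

**Step 4: the remainders.** Fix one value of $R$ that is large enough for Step 3.

First let $t\le t_R$. Step 2 and (19) give

$$\sigma+|U^\pm|+|W|\lesssim\varepsilon^ke^t .$$

Since $\sigma\le\sigma_*e^\tau$, every fixed $u\in\mathcal S^\beta$ with $\beta>0$ satisfies $|u|\lesssim\varepsilon^{k\beta}e^t$ here. Recall that $kp=k+2$, and that $W_1,P_2\in\mathcal S^{1/2}$ occur only when $k=4$. Thus each individual term of $E_P$ and of $\mu E_W$ is $\lesssim\varepsilon^{k+2}e^t$.

Next let $t_R\le t\le0$. Here $e^{-t}\lesssim1$, $\ell\lesssim1$ and $a,b\asymp\sigma$. Put $\kappa=\varepsilon^2\sigma^{-2/k}\le1$. Then

$$\chi+z^{-2}\lesssim\kappa,\qquad N+\|h\|_1\lesssim\sigma\kappa^{k/2+1/4},\qquad \sigma\kappa^{k/2}=\varepsilon^k,\qquad \sigma^p\kappa^{k/2+1}=\varepsilon^{k+2}.$$

If $k\in\{1,2\}$, then (8) and (24) give

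$$|s-\sigma|+|w|+|E_W|\lesssim\sigma\kappa^{(k+2)/4}\le\varepsilon^k .$$

By Taylor's theorem,

$$|E_P|\le C\sigma^{p-2}(|s-\sigma|+|w|)^2\lesssim\varepsilon^{k+2}.$$

If $k=4$, then (8) gives $|D\bar m+\mu w_1|\lesssim\sigma\kappa^2$. Hence

$$|s-\sigma|+|w|\lesssim\sigma\kappa,\qquad |s-\sigma-\mu s_1|+|w-\mu w_1|+|E_W|\lesssim\sigma\kappa^2=\varepsilon^4 .$$

In this case Taylor's theorem reads

$$P=\sigma^{3/2}+q(s-\sigma)+\tfrac38\sigma^{-1/2}\big((s-\sigma)^2+w^2\big)+O\big(\sigma^{-3/2}(|s-\sigma|+|w|)^3\big).$$

So $|E_P|\lesssim\sigma^{3/2}\kappa^3=\varepsilon^6$. This proves (18). ∎

## 6. Proofs of the theorems

**Proposition 6.** For every sufficiently large $n$ there is $\eta_n>0$ with the following property. Suppose that $f\in C^1(\mathbb R)$, $f(0)=0$, and

$$|f'(r)-f_p'(r)|\le\eta_n\qquad\text{for }|r|\le\sigma(0)+1 .$$

Then (2)–(3) has a solitary wave with $b(t)=a(-t)$ for some $\mu\in\mathcal I_n$.

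*Proof.* Let $\mathcal B$ be the closed unit ball of $\mathcal U_1$, regarded as a closed convex subset of $\mathcal U_{1/2}$. For $(H,x)\in\mathcal B\times[-1,1]$, put

$$\varepsilon=\frac{\Phi}{n\pi-\theta+x},\qquad h=\varepsilon^{k+7/4}H,\qquad \Gamma(H,x)=(-1)^n\big(W(0)-U(0)\big).$$

First take $f=f_p$. For large $n$, Proposition 5 gives three properties, uniformly in $(H,x)$:

1. $\|\mathcal T(h,\varepsilon)\|_1\le\frac12\varepsilon^{k+7/4}$.
2. $\inf_H\Gamma(H,1)>0>\sup_H\Gamma(H,-1)$.
3. $|a-\sigma|+|b-\sigma|\le\frac14\min\{1,\sigma(0)\}$ on $t\le0$.

Fix such an $n$. For small $\eta_n$, the contraction (5) works on a half-line $(-\infty,-T_n]$ that does not depend on $(H,x,f)$. On the relevant range, $|f(r)-f_p(r)|\le\eta_n|r|$. Apply the contraction estimate on this half-line and Gronwall's inequality on $[-T_n,0]$. They show that the causal solution for $f$ reaches $t=0$, and that $W$ and $P$ change by at most $C_n\eta_n$ in $\|\cdot\|_1$.

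After reducing $\eta_n$, properties 1–3 therefore hold for $f$, with the constants in 1 and 3 doubled. The same two estimates, with weight $e^{t/2}$, show that $W$ and $P$ depend continuously on $(H,x)$ in $\|\cdot\|_{1/2}$.

The functions $2I^2\delta E_P-\mu AE_W$ form a bounded subset of $\mathcal U_1$. They are uniformly Lipschitz, because (3) bounds $W'=IW''$ for fixed $n$. So they form a relatively compact subset of $\mathcal U_{1/2}$, and so do their images under $\mathcal L^{-1}$.

Let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $[-1,1]$. By Schauder's theorem, the map

$$(H,x)\mapsto\Big(\varepsilon^{-k-7/4}\,\mathcal T(h,\varepsilon),\ \Pi\big(x-\Gamma(H,x)\big)\Big)$$

has a fixed point in $\mathcal B\times[-1,1]$. Property 2 excludes $x=\pm1$, so $\Gamma(H,x)=0$. Thus (7) and (9) both hold, and we have a solution of (2)–(3) with the required decay. It is nontrivial by property 3. ∎

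**Proof of Theorem B.** As $c\to\infty$ we have $\alpha\to\infty$, and hence $f\to f_p$ in $C^1_{\rm loc}$. Apply Proposition 6. ∎

**Proof of Theorem A.** Here $f=f_{3/2}$ for every $c>0$. So Proposition 6 gives one mass ratio $\mu_n\in\mathcal I_n$ and one profile that serve for all speeds. At the fixed point, (17) gives $\sin x=o(1)$. Hence $x=o(1)$, which is the stated formula for $\mu_n$. The convergence $a_n\to\sigma$ follows from (18) and symmetry.

*Positivity.* By (2)–(3), the strains satisfy

$$\begin{aligned}
a''+2(1+\mu^{-1})f(a)&=2f(b(\cdot+1))+2\mu^{-1}f(b),\\
b''+2(1+\mu^{-1})f(b)&=2f(a(\cdot-1))+2\mu^{-1}f(a).
\end{aligned}\tag{27}$$

Put $Q=2(1+\mu^{-1})a_+^{1/2}$, so that $a''+Qa\ge0$. On the tail $\tau\le-T$, Step 2 gives $Q\le C\lambda_*^2B^{1/2}$. By (22), we can fix $T$ so large that $I^2Q\le\frac12$ on this tail for all large $n$, and likewise with $b$ in place of $a$. On the rest of $t\le0$ we have $a,b>0$ for large $n$. This follows from (23), the bound $|y|<1$ in Lemma 4, and Step 3.

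On the tail, the equation $\psi=1-I^2(Q\psi)$ has a solution with $\frac12\le\psi\le1$, by contraction. We have

$$(\psi a'-\psi'a)'=\psi\,(a''+Qa)\ge0,$$

and $\psi a'-\psi'a$ vanishes at $-\infty$. So $a/\psi$ is nondecreasing from $0$, and $a\ge0$. Moreover, if $a(t_1)=0$, then $a''+Qa$ vanishes on $(-\infty,t_1]$. The same statements hold for $b$.

By (27), a zero of $b$ at a point $t_1$ of the tail forces $a(t_1)=0$. A zero of $a$ at $t_1$ forces $b(t_1+1)=0$. Iterating produces a zero in the region where both strains are positive, which is impossible. Hence $a,b>0$ on $t\le0$, and on $\mathbb R$ by symmetry.

*Decay.* Let $M(t)=\sup_{r\le t}e^{-r}(a+b)(r)$, which is bounded. Integrating (27) twice gives

$$M(t)\le C_ne^{t/2}M(t+1)^{3/2}.$$

So $M(t)\to0$ as $t\to-\infty$, and $M(t)\le M(t+1)^{3/2}$ for very negative $t$. Iteration and symmetry give the doubly exponential bound. ∎
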